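\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\unvd}{unvd}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short proofs for blow-ups and extensions of trees in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an oriented tree of order $n$. Aboulker, Havet, Lochet, Lopes,
Picasarri-Arrieta, and Rambaud proved that the $k$-blow-up of $F$ appears in
every tournament of order $2^{10+18k}kn$, and that, for large $n$, any acyclic
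digraph formed by adding $k$ vertices to $F$ appears in every tournament of
order $2\cdot 3^{(k+1)(2k+1)}n$.

We give short self-contained proofs of both theorems. They yield the smaller
bounds $2^{7+6k}kn$ and $160^kn$ for every $n$, and the latter confirms a
conjecture of the same authors. With one further lemma, the bound for blow-ups
becomes $2^{k+O(\sqrt k)}n$, where the base $2$ is best possible.
\end{abstract}

\section{Introduction}

The {\bf unavoidability} $\unvd(D)$ of an acyclic digraph $D$ is the least $N$
for which all tournaments of order $N$ contain $D$. A family of acyclic
digraphs is {\bf linearly unavoidable} if $\unvd(D)/|V(D)|$ is bounded on it.
Oriented trees form such a family, by a theorem of H\"aggkvist and
Thomason~\cite{HT91}. Havet and Thomass\'e~\cite{HT00} gave a short proof
using median orders. Sumner's conjectured bound of $2n-2$ for trees of order
$n$ was established for large $n$ by K\"uhn, Mycroft, and Osthus~\cite{KMO};
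see Ai and Lian~\cite{AL} for a recent bound valid for all $n\geq 2$.

Bounded degree alone does not make a family linearly unavoidable, as Fox, He,
and Wigderson~\cite{FHW} showed. Positive results include those of Dragani\'c
\textit{et al.}~\cite{Dra} on fixed powers of directed paths, and of Brada\v{c},
Morawski, Sudakov, and Wigderson~\cite{BMSW} on digraphs of bounded degree and
bounded graded bandwidth. The latter covers fixed blow-ups of trees of bounded
degree.

Aboulker \textit{et al.}~\cite{AHL} treated two families built from arbitrary
trees. Throughout, $k$ is a positive integer. The {\bf $k$-blow-up} $F[k]$ of
$F$ has an independent set $X_x$ of size $k$ for each vertex $x$ of $F$, and all
$k^2$ arcs from $X_x$ to $X_y$ for each arc $xy$ of $F$. A {\bf $k$-extension}
of $F$ is an acyclic digraph that becomes $F$ when some $k$ vertices, called
{\bf added}, are deleted. Let $\unvd^*(F)$ be the largest value of
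$\unvd(H)+|V(F)|-|V(H)|$ for a subdigraph $H$ of $F$.

\begin{theorem}[Aboulker \textit{et al.}~\cite{AHL}]\label{thm:old}
Let $F$ be an oriented tree of order $n$.
\begin{enumerate}[label=$(\roman*)$]
\item $\unvd(F[k])\leq 2^{10+18k}kn$.
\item If $n\geq 2$, every $k$-extension $D$ of $F$ satisfies
$\unvd(D)\leq 3^{(k+1)(2k+1)}\unvd^*(F)$. If $n$ is large enough, then
$\unvd(D)\leq 2\cdot 3^{(k+1)(2k+1)}n$.
\end{enumerate}
\end{theorem}

\subsection*{Our results}

We prove both parts of Theorem~\ref{thm:old} from first principles, with
better constants.

In Section~\ref{sec:blowup}, we show that $\unvd(F[k])\leq 2^{7+6k}kn$
(Theorem~\ref{thm:blowup}). The framework is that of~\cite{Dra}
and~\cite{AHL}: cut a median order into blocks, reserve an oversized set
inside a block for each vertex of $F$, and shrink it by a
K\H{o}v\'ari--S\'os--Tur\'an argument. Three changes remove most of the work.
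First, we shrink each set once, for both directions together, so there are no
half-processed vertices and no separate cases. Second, several sets may share a
block, so the claims in~\cite{AHL} that locate unused blocks reduce to the
pigeonhole principle. Third, we do not maintain the density of used blocks in
all initial and final segments. We only bound the distance of each set from the
middle of the order, and the required room follows by a subtraction.

In Section~\ref{sec:extension}, we show that every $k$-extension of $F$ has
unavoidability at most $160^kn$ (Corollary~\ref{cor:extension}). As
in~\cite{AHL}, we count transitive subtournaments and embed $F$ piece by piece.
The proof in~\cite{AHL} fixes the added vertices by averaging, passes to a
hypergraph of large minimum degree, and converts this into degree conditions
between pairs of vertex classes. We replace these steps by one deletion
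argument, which produces transitive sequences in which every entry can be
exchanged in many ways. The theorem of~\cite{KMO} is no longer needed.
Moreover, the exponent drops from quadratic to linear in $k$. This
proves~\cite[Conjecture~10]{AHL}, which asks for a bound of the form
$C^k(2n-2)$.

Section~\ref{sec:exponent} is a supplement, not needed for
Theorem~\ref{thm:old}. It shows that $\unvd(F[k])\leq 2^{k+O(\sqrt k)}n$, which
answers~\cite[Problem~8]{AHL} as $k\to\infty$. For extensions, the lower bound
of~\cite[Proposition~28]{AHL} and our Theorem~\ref{thm:extension} place the
corresponding base between $2$ and $16$.

\begin{problem}
Does every $k$-extension of an oriented tree of order $n$ have unavoidability
at most $2^{k+o(k)}n$?
\end{problem}

\section{Preliminaries}

For a set $X$ of vertices of a tournament, $N^+(X)$ and $N^-(X)$ denote the
sets of \emph{common} out-neighbours and \emph{common} in-neighbours of $X$.

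\subsection{Median order}

An ordering of the vertices of a tournament is a {\bf median order} if no
ordering has more arcs directed from left to right. We need one standard
property (see~\cite{HT00,Dra}).

\begin{lemma}\label{lem:median}
Let $L,B,R$ be consecutive intervals of a median order, from left to right.
Each $u\in B$ has at least $(|R|-|B|+1)/2$ out-neighbours in $R$, and at least
$(|L|-|B|+1)/2$ in-neighbours in $L$.
\end{lemma}

\begin{proof}
Let $I$ be the part of $B$ after $u$. Moving $u$ just past $R$ cannot improve
the order, so $u$ dominates at least half of $I\cup R$. Hence it dominates at
least $(|R|-|I|)/2$ vertices of $R$, and $|I|\leq |B|-1$. The other statement
is symmetric.
\end{proof}

\subsection{A two-sided K\H{o}v\'ari--S\'os--Tur\'an lemma}

We apply the double counting of~\cite{KST} to pairs of vertices.

\begin{lemma}\label{lem:kst}
Let $m=16k$ and $K=\binom{m}{k}$. Let $L,U,R$ be disjoint nonempty sets of
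vertices of a tournament, with $|U|=m$. Suppose that each vertex of $U$ has at
least $|L|/4$ in-neighbours in $L$ and at least $|R|/4$ out-neighbours in $R$.
Then some $k$-subset $X$ of $U$ satisfies
\[
|N^-(X)\cap L|\geq |L|/K \qquad\text{and}\qquad |N^+(X)\cap R|\geq |R|/K.
\]
\end{lemma}

\begin{proof}
Choose $(v,w)\in L\times R$ uniformly at random, and let
$Y=\{u\in U\mid v\to u\to w\}$. Then $\E|Y|\geq m/16=k$. As
$\binom{y}{k}\geq y-k+1$ for all integers $y\geq 0$, the expected number of
$k$-subsets of $Y$ is at least $1$. So some $k$-subset $X$ of $U$ lies in $Y$
with probability at least $1/K$. This probability is the product of
$|N^-(X)\cap L|/|L|$ and $|N^+(X)\cap R|/|R|$, and both factors are at most $1$.
\end{proof}

\section{Blow-ups of oriented trees}\label{sec:blowup}

This section proves Theorem~\ref{thm:old}$(i)$. We begin with the tree itself,
using a variant of an argument of Havet and Thomass\'e~\cite{HT00}. It shows
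the counting in its simplest form, and we use the result in
Section~\ref{sec:extension}.

\begin{proposition}\label{prop:tree}
Every oriented tree $F$ of order $n$ satisfies $\unvd(F)\leq 4n-3$.
\end{proposition}

\begin{proof}
Label the vertices of the tournament $-2n+2,\dots,2n-2$ along a median order.
List the vertices of $F$ as $x_0,\dots,x_{n-1}$ so that each, apart from $x_0$,
has exactly one earlier neighbour. We place each $x_h$ in $[-2h,2h]$, starting
with $x_0$ at $0$.

Suppose that $x_0,\dots,x_s$ are placed. By symmetry, assume that $x_{s+1}$ is
an out-neighbour of the vertex placed at $z$, where $|z|\leq 2s$. By
Lemma~\ref{lem:median}, $z$ has at least $s+1-z/2$ out-neighbours in
$(z,2s+2]$. A placed vertex $x_h$ can lie in this interval only if
$z/2<h\leq s$, and there are fewer than $s+1-z/2$ such $h$. So one of these
out-neighbours is free for $x_{s+1}$.
\end{proof}

\begin{theorem}\label{thm:blowup}
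Every oriented tree $F$ of order $n$ satisfies
\[
\unvd(F[k])\leq 32k\binom{16k}{k}(4n-3)\leq 2^{7+6k}kn.
\]
\end{theorem}

\begin{proof}
The second inequality holds because
$\binom{16k}{k}\leq(16\mathrm{e})^k\leq 2^{6k}$. Let $m$ and $K$ be as in
Lemma~\ref{lem:kst}, and take a tournament of order $2mK(4n-3)$. Cut a median
order into consecutive {\bf blocks} $B_{-2n+2},\dots,B_{2n-2}$ of size $2mK$.
A {\bf seed} is a set of $m$ vertices lying in a single block.

Root $F$. We choose pairwise disjoint seeds $U_x$ and $k$-sets
$X_x\subseteq U_x$, for $x\in V(F)$, such that for every child $y$ of $x$,
\[
U_y\subseteq N^+(X_x)\ \text{ if $xy$ is an arc of $F$,}\qquad
U_y\subseteq N^-(X_x)\ \text{ if $yx$ is an arc of $F$.}
\]
The sets $X_x$ then form a copy of $F[k]$.

Give the root a seed in $B_0$. We treat the vertices of $F$ one at a time,
parents before children. Treating $x$ means choosing $X_x$ and the seeds of all
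children of $x$. Name the vertices $x_0,x_1,\dots$ in the order in which they
receive seeds. Between steps, if $x_0,\dots,x_s$ are the vertices with seeds,
we require for all $h\leq s$ that
\begin{equation}\label{eq:inv}
\text{the seed of $x_h$ lies in a block $B_i$ with $|i|\leq s+h$.}
\end{equation}

Let $x$ be the next vertex to treat, with $U_x\subseteq B_z$, so that
$|z|\leq 2s$. If $x$ has no children, any $k$-subset of $U_x$ will do.
Otherwise, let $x_{s+1},\dots,x_t$ be its children. Put $a=s+t+1\leq 2n-2$ and
\[
L=B_{-a}\cup\dots\cup B_{z-1},\qquad R=B_{z+1}\cup\dots\cup B_a.
\]
Both $L$ and $R$ consist of at least $a-2s\geq 2$ blocks. By
Lemma~\ref{lem:median}, each vertex of $U_x$ therefore has at least $|L|/4$
in-neighbours in $L$ and at least $|R|/4$ out-neighbours in $R$. Let
$X_x\subseteq U_x$ be the set given by Lemma~\ref{lem:kst}.

We choose seeds in $N^+(X_x)\cap R$, one by one, for the children that $x$
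dominates. Let $b=a-z$ be the number of blocks of $R$. By~\eqref{eq:inv}, the
seed of $x_h$ with $h\leq s$ can lie in $R$ only if $z-s<h\leq s$. Hence,
throughout this step, the number of seeds in $R$ is at most
\[
(2s-z)+(t-s)=b-1.
\]
On the other hand, $|N^+(X_x)\cap R|\geq |R|/K=2mb$. So more than $mb$ vertices
of $N^+(X_x)\cap R$ belong to no seed. Some block contains $m$ of them, and
these form the next seed. The children that dominate $x$ receive seeds in
$N^-(X_x)\cap L$ by the symmetric argument.

Finally, $a\leq t+h$ for all $h\geq s+1$, so~\eqref{eq:inv} now holds with $t$
in place of $s$.
\end{proof}

\section{Extensions of oriented trees}\label{sec:extension}

This section proves Theorem~\ref{thm:old}$(ii)$. A {\bf chain} of length $q$ in
a tournament is a sequence $c=(c_1,\dots,c_q)$ of vertices such that
$c_i\to c_j$ or $c_i=c_j$ whenever $i<j$. Let $\tau_q$ be the number of such
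chains. The following count is standard (compare~\cite{CR}); allowing
repeated entries avoids error terms.

\begin{lemma}\label{lem:count}
In a tournament of order $N$, we have $\tau_q\geq 2^{-\binom q2}N^q$ for all
$q\geq 1$.
\end{lemma}

\begin{proof}
We have $\tau_1=N$. A chain of length $q+1$ is a vertex $v$ followed by a chain
of length $q$ among $v$ and its out-neighbours. The average of $d^+(v)+1$
exceeds $N/2$, so induction and convexity give
\[
\tau_{q+1}\geq 2^{-\binom q2}\sum_v\bigl(d^+(v)+1\bigr)^q
\geq 2^{-\binom q2}N(N/2)^q=2^{-\binom{q+1}2}N^{q+1}.\qedhere
\]
\end{proof}

A nonempty family $\mathcal C$ of chains of length $q$ is {\bf $d$-flexible}
if, for each $c\in\mathcal C$ and each position $j$, there are at least $d$
vertices $v$ such that replacing $c_j$ by $v$ gives a member of $\mathcal C$.
We find such a family by the usual deletion argument for large codegrees, as
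used to embed tight trees in hypergraphs (see~\cite{FJ}). Choosing the length
$q$ well is what makes the exponent linear in $k$.

\begin{lemma}\label{lem:flexible}
Let $d$ be a positive integer. Every tournament of order
$N\geq 2k\cdot 16^kd$ has a $d$-flexible family of chains of some length $q>2k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} and $\tau_{2k}\leq N^{2k}$, we have
$\tau_{4k}/\tau_{2k}\geq (N/2^{4k-1})^{2k}\geq(4kd)^{2k}$. So some $q$ with
$2k<q\leq 4k$ satisfies $\tau_q\geq 4kd\,\tau_{q-1}\geq qd\,\tau_{q-1}$.

A {\bf line} is the set of all chains of length $q$ that give a prescribed chain
of length $q-1$ when a prescribed position is deleted. There are at most
$q\tau_{q-1}$ lines. Start with all chains of length $q$. While some line
contains between $1$ and $d-1$ surviving chains, delete them. No line is used
twice, so fewer than $qd\,\tau_{q-1}\leq\tau_q$ chains are deleted. The
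survivors form a $d$-flexible family.
\end{proof}

\begin{theorem}\label{thm:extension}
Every $k$-extension $D$ of an oriented tree $F$ satisfies
$\unvd(D)\leq 2k\cdot 16^k\bigl(\unvd^*(F)+k\bigr)$.
\end{theorem}

If $F$ has order $n$, then $\unvd^*(F)\leq 4n$ by Proposition~\ref{prop:tree},
since every forest is a spanning subdigraph of a tree. As $2k(k+4)\leq 10^k$,
we obtain the following.

\begin{corollary}\label{cor:extension}
Every $k$-extension $D$ of an oriented tree $F$ of order $n$ satisfies
$\unvd(D)\leq 160^k\unvd^*(F)$ and $\unvd(D)\leq 160^kn$.
\end{corollary}

This implies Theorem~\ref{thm:old}$(ii)$, because
$160^k\leq 3^{6k}\leq 3^{(k+1)(2k+1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $n=|V(F)|$ and $d=\unvd^*(F)+k$. Let $T$ be a tournament of order
$2k\cdot 16^kd$, and let $\mathcal C$ be the family given by
Lemma~\ref{lem:flexible}. We construct an embedding $\phi$ of $D$ in $T$.

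Fix a topological order of $D$, and let $w_1,\dots,w_k$ be the added vertices
in this order. Give $w_i$ the {\bf level} $\ell(w_i)=2i$, and give $x\in V(F)$
the level $\ell(x)=2i+1$ if exactly $i$ added vertices precede it. Every arc of
$D$ either goes to a higher level or is an arc of $F$ within one level. Deleting
the arcs of $F$ between different levels splits $F$ into subtrees, called
{\bf pieces}. Order the pieces so that each, apart from the first, is joined to
the earlier ones by exactly one arc.

Since $d\geq k$, we can change the entries in positions $2,4,\dots,2k$ one at a
time to obtain $c^0\in\mathcal C$ in which these $k$ entries are distinct. Set
$\phi(w_i)=c^0_{2i}$. Say that $c\in\mathcal C$ {\bf supports} an embedded
vertex $x$ of $F$ if $c_{\ell(y)}=\phi(y)$ for all $y\in\{x,w_1,\dots,w_k\}$.
We embed the pieces in order, keeping every embedded vertex of $F$ supported by
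some chain.

Let $Z$ be the next piece, and let $j$ be its level. If $Z$ is the first piece,
let $c=c^0$. Otherwise, let $c$ support the unique embedded vertex $x$ of $F$
with a neighbour in $Z$; note that $\ell(x)\neq j$. At least $d$ vertices can
replace $c_j$ to give a member of $\mathcal C$, and at most $k+n-|V(Z)|$ of
them are already used. This leaves at least
$\unvd^*(F)-n+|V(Z)|\geq\unvd(Z)$ vertices, and we embed $Z$ among them. For
each $y\in V(Z)$, replacing $c_j$ by $\phi(y)$ gives a chain that supports $y$,
and also $x$ if $Z$ is not the first piece.

The resulting map $\phi$ is injective and preserves the arcs inside pieces. For
any other arc $uv$ of $D$, we have $\ell(u)<\ell(v)$, and some chain has
$\phi(u)$ in position $\ell(u)$ and $\phi(v)$ in position $\ell(v)$. Hence
$\phi(u)\to\phi(v)$.
\end{proof}

\section{The exponent for blow-ups}\label{sec:exponent}

A copy of the $k$-blow-up of the out-star of order $n$ requires $k$ vertices
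with $k(n-1)$ common out-neighbours. For fixed $k$ and $n\to\infty$, a random
tournament therefore shows that its unavoidability is at least $(1-o(1))2^kkn$;
see the proof of~\cite[Proposition~28]{AHL}. We now match the base $2$. In this
section, $k\geq 2$ and $r=\lceil\sqrt k\,\rceil$.

\begin{theorem}\label{thm:sharp}
Every oriented tree $F$ of order $n$ satisfies
$\unvd(F[k])\leq 2^{k+4r+9}k^3n$.
\end{theorem}

We strengthen Lemma~\ref{lem:kst} by dependent random choice (see~\cite{FS}).
Write $y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:drc}
Lemma~\ref{lem:kst} remains true with $m=8k^24^r$ and $K=2^{k+2r+3}$, if the
proportion $\frac14$ in its hypothesis is raised to $\delta=\frac12-\frac1{4k}$.
\end{lemma}

\begin{proof}
For a $k$-set $X\subseteq U$, put $\lambda(X)=|N^-(X)\cap L|/|L|$ and
$\rho(X)=|N^+(X)\cap R|/|R|$. Let $\eta=2^{-k-3}$, and call $X$ {\bf good} if
$\rho(X)\geq\eta$.

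Let $Y\subseteq U$ have size $y\geq 4k^2$. On average, a vertex of $R$ has at
least $\delta y$ in-neighbours in $Y$. Since $\binom{j}{k}\geq (j-k)_+^k/k!$,
convexity gives
\[
\sum_{X\in\binom Yk}\rho(X)\geq\frac{(\delta y-k)^k}{k!}
\geq 2^{-k}\Bigl(1-\frac1k\Bigr)^k\frac{y^k}{k!}\geq 2\eta\frac{y^k}{k!}.
\]
The sets that are not good contribute at most $\eta y^k/k!$, and $\rho\leq 1$.
Thus every $Y\subseteq U$, whatever its size, contains at least
$\eta(|Y|-4k^2)_+^k/k!$ good sets.

Now choose $r$ vertices of $L$ uniformly and independently, and let $Y$ be the
set of their common out-neighbours in $U$. Then $\E|Y|\geq\delta^rm\geq 8k^2$,
and a $k$-set $X$ lies in $Y$ with probability $\lambda(X)^r$. By convexity
again,
\[
\sum_{X\text{ good}}\lambda(X)^r\geq\frac{\eta\,(\delta^rm/2)^k}{k!}.
\]
The sum has at most $m^k/k!$ terms, so some good $X$ has
$\lambda(X)\geq 2^{-(2k+3)/r}\delta^k$. Since $\delta^k\geq 2^{-k-1}$ and
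$(2k+3)/r\leq 2r+2$, we get $\lambda(X)\geq 1/K$. Also
$\rho(X)\geq\eta\geq 1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Repeat the proof of Theorem~\ref{thm:blowup} with the values of $m$ and $K$
from Lemma~\ref{lem:drc}. Use blocks $B_i$ for $|i|\leq k(2n-2)$, replace the
bound in~\eqref{eq:inv} by $|i|\leq k(s+h)$, and take $a=k(s+t+1)$. Then $L$ and
$R$ have at least $2k$ blocks each, so Lemma~\ref{lem:median} gives the
hypothesis of Lemma~\ref{lem:drc}. The seed of $x_h$ with $h\leq s$ can lie in
$R$ only if $z/k-s<h\leq s$. Hence $R$ contains fewer than
$(2s-z/k+1)+(t-s)=b/k\leq b$ seeds throughout the step, and the rest of the
proof is unchanged. The tournament has order at most
$4kn\cdot 2mK=2^{k+4r+9}k^3n$.
\end{proof}

\end{document}
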